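\documentclass[aps, prl, twocolumn, 10pt, nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[UKenglish]{babel}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Twisted Atomic Frequency Comb Memory for Light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A broadband atomic frequency comb used without a cavity or control pulses, as in the room temperature demonstrations, recalls at most $54\%$ of its input. We show theoretically that this limit disappears if the comb absorbs only one linear polarisation and the absorbing axis is twisted along the beam. A hyperbolic-secant twist rate replaces the usual efficiency factor $d^2e^{-d}$ by $(1-e^{-d/2})^2$, where $d$ is the mean optical depth, for any number of temporal modes. We then determine, for every $d$, the exact maximum efficiency of all passive feed-forward networks built from a given comb. Twisting helps precisely when $d$ exceeds $d_*\approx1.30$, and the best twist rate is a Jacobi elliptic function. In caesium vapour a static magnetic field supplies the twist. With the room temperature Doppler profile and radiative decay included, and ideal optical pumping assumed, an $8\,\mathrm{ns}$ comb of finesse six recalls $2\,\mathrm{ns}$ pulses with an efficiency of about $61\%$. The same comb untwisted cannot exceed $41\%$.
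\end{abstract}

\maketitle

An atomic frequency comb (AFC) memory \cite{Afzelius2009} stores light in an ensemble whose distribution of detunings $\rho(\delta)$ consists of teeth of width $\gamma$ and spacing $\Delta$. The dipoles excited by a short pulse dephase, return to a common phase at $\tau=2\pi/\Delta$, and radiate an echo. Write $\rho(\delta)=\sum_n\rho_ne^{in\delta\tau}$ with $\rho_0=1$, and let $\Gamma$ be the dipole decay rate. The absorption and dispersion seen by a weak field at detuning $\omega$ are described by
\begin{equation}
s(\omega)=\frac1\pi\int\!\frac{\rho(\delta)\,\mathrm d\delta}{\Gamma+i(\delta-\omega)}
=1+2\sum_{n\ge1}\rho_ne^{n(i\omega-\Gamma)\tau}.\label{s}
\end{equation}
A medium whose optical depth averaged over one period is $d$ multiplies the field by $H=e^{-sd/2}$. More generally, for any device with a transmission amplitude $H(s)$, the first echo is the term proportional to $e^{i\omega\tau}$, and its efficiency is
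\begin{equation}
\eta=\eta_0A^2,\quad \eta_0=|\rho_1|^2e^{-2\Gamma\tau},\quad A=2|H'(1)|.\label{eta}
\end{equation}
The factor $\eta_0$ measures dephasing and $A^2$ measures propagation. Neither depends on the number of teeth, which is why the protocol suits multimode storage. For the ordinary medium $A^2=d^2e^{-d}\le4/e^2\approx54\%$. Square teeth are the best choice at a given peak optical depth \cite{Bonarota2010,Zang2024}, but no tooth shape lifts this limit.

There are several established ways around it. Control pulses can send the echo backwards \cite{Afzelius2009}, a switched frequency gradient prevents reabsorption \cite{Hosseini2011}, and an impedance-matched cavity \cite{Afzelius2010,Moiseev2010} has given $90\%$ in a cryogenic crystal \cite{Sun2026}. Slow light is passive and can be efficient \cite{Camacho2007,Li2026}, but needs an optical depth that grows with the number of modes. Combs with added spatial structure have also been considered \cite{Tian2013,Linget2014}. Closest in aim to our work, Shakhmuratov proposed switching the transmitted pulse into a second comb and combining the two echoes \cite{Shakhmuratov2019}. The $86$--$95\%$ quoted there results from adding the amplitudes of two separate beams. A lossless combiner delivers at most the sum of their energies, which for two combs of mean depth $\ell$ is $\ell^2e^{-\ell}(1+e^{-\ell})\eta_0<0.63\,\eta_0$.

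At room temperature, Main \textit{et al.}\ prepared an AFC by velocity-selective pumping of caesium and measured $9.3\%$ at $8\,\mathrm{ns}$ and $3.4\%$ at $12\,\mathrm{ns}$ \cite{Main2020}. Schofield \textit{et al.}\ later reached the single-photon level in rubidium, with $6.6\%$ at $7.5\,\mathrm{ns}$ \cite{Schofield2025}. These memories are attractive because the signal crosses the cell once and nothing is switched while it is stored. Here we show that such a memory can have $A\to1$, and we find the largest possible $A$ at every optical depth. Our results are analytical, and we report no experiment or simulation.

Our approach uses a comb that absorbs one linear polarisation and is transparent to the other. We measure distance $z\in[0,d]$ in units of mean optical depth, and let the absorbing axis rotate about the beam at a rate $k(z)$. The field components along the local absorbing and transparent axes obey
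\begin{equation}
\partial_zE_1=-\tfrac12sE_1+kE_2,\qquad \partial_zE_2=-kE_1.\label{twist}
\end{equation}
The same equations, at fixed $s$, arise in the optimisation of double-$\Lambda$ frequency conversion \cite{Stefanatos2021}. The echo depends instead on how the output varies with $s$. We choose
\begin{equation}
k=\tfrac12\sech(x/2),\qquad x=z-d/2,\label{kink}
\end{equation}
for which the total rotation tends to a half turn at large $d$. This is the reflectionless profile known from self-induced transparency \cite{McCall1969,Zakharov1972}, with position in the role of time.

With $S=\sech(x/2)$ and $T=\tanh(x/2)$, substitution shows that $e^{-sx/2}(s+T,\,S)$ and $(S,\,s-T)$ both solve Eq.~(\ref{twist}). The transfer matrix of the cell is therefore
\begin{equation*}
(s+N_+)\begin{pmatrix}e^{-sd/2}&0\\0&1\end{pmatrix}(s+N_-)^{-1},\quad
N=\begin{pmatrix}T&S\\S&-T\end{pmatrix},
\end{equation*}
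where $N_\pm$ is $N$ at $x=\pm d/2$. Put $\xi=e^{-d/2}$. We launch the polarisation $(\sqrt\xi,1)/\sqrt{1+\xi}$, an eigenvector of $N_-$ with eigenvalue $+1$. We collect $(-\sqrt\xi,1)/\sqrt{1+\xi}$, an eigenvector of $N_+$ with eigenvalue $-1$. The transmission amplitude is then exactly
\begin{equation}
H(s)=\frac{s-1}{s+1}\,\frac{1-\xi e^{-sd/2}}{1+\xi},\label{H}
\end{equation}
and Eq.~(\ref{eta}) gives our first result,
\begin{equation}
\eta=\eta_0\left(1-e^{-d/2}\right)^2.\label{main}
\end{equation}
Since $H(1)=0$, none of the undelayed pulse appears in the collected polarisation. For an ideal comb $s=(1+e^{i\omega\tau})/(1-e^{i\omega\tau})$, and at large $d$ Eq.~(\ref{H}) becomes $e^{i\omega\tau}$, a lossless delay. The cell then responds like an impedance-matched cavity of unlimited linewidth.

The improvement is a matter of mode matching. An ordinary comb is written with the spatial profile $e^{-z/2}$, but radiates forwards best from the profile $e^{+z/2}$. In the twisted comb, the light enters and leaves close to the transparent axis, and both profiles equal $\sech(x/2)$. Even a single step in the axis helps. Two uniform cells, each of mean depth $1.6$ and with axes $60^\circ$ apart, give $A^2=65\%$ (see the supplementary material).

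We next ask for the best possible arrangement. Let $E$ collect any finite number of polarisations and paths, and consider
\begin{equation}
\partial_zE=-\left[\tfrac12s(\omega)P(z)+K(z)\right]E,\label{general}
\end{equation}
with one input mode and one output mode. The Hermitian matrix $0\le P\le1$ specifies which modes see the comb. The matrix $K$, with $K+K^\dagger\ge0$, describes static, frequency-independent optics such as wave plates, beam splitters and polarisers. This covers feed-forward networks made from one comb shape. It excludes feedback, delay lines and switching.

Our second result is the maximum $A_{\max}(d)$ over this whole class. Let $\phi_*\approx0.710$ be the root in $(0,\pi/2)$ of $(1+\sin\phi)\tan\phi=2\phi$, and set $d_*=2\sin\phi_*\approx1.30$. For $d\le d_*$ nothing improves on the ordinary medium, and $A_{\max}=de^{-d/2}$. For $d>d_*$ the maximum is strictly larger, and is given in terms of a parameter $\zeta\in(\sin\phi_*,1)$. Define
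\begin{align}
g(w)&=\zeta(1+bw^2),\nonumber\\
D(w)&=\sqrt{(1-\zeta^2+\zeta^2w^2)(1+2b+b^2w^2)},\nonumber
\end{align}
where $b>0$ is fixed uniquely by the first of the equations
\begin{gather}
\int_0^1\frac{g-1}{D}\,\mathrm dw=0,\qquad d=4\zeta\int_0^1\frac{\mathrm dw}{D},\label{bd}\\
A_{\max}=\zeta\exp\!\int_0^1\!\frac{(g-1)^2\,\mathrm dw}{D\,[1-\zeta+(b+\zeta)w^2+wD]}.\label{Amax}
\end{gather}
A single twisted cell attains this value, with
\begin{equation}
k=\kappa\Omega\cn(\Omega x,\kappa),\label{cn}
\end{equation}
where $4\Omega^2=1+2b$ and $4\kappa^2\Omega^2=(1+b)^2-b^2/\zeta^2$. Additional paths therefore bring no advantage.

The proof is in the supplementary material. It also shows that the simpler twist of Eq.~(\ref{kink}) is optimal among networks that fully reject the undelayed pulse, and that
\begin{equation}
0\le A_{\max}-(1-e^{-d/2})\le d\,e^{-3d/4}.\label{gap}
\end{equation}
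Table~\ref{opt} lists some values. The gain remains if the peak optical depth is held fixed. Square teeth of finesse $\mathcal F=\Delta/\gamma$ have peak depth $\mathcal Fd$ and $|\rho_1|=(\mathcal F/\pi)\sin(\pi/\mathcal F)$. For $\Gamma=0$, the optimal untwisted comb \cite{Bonarota2010,Zang2024} gives $48\%$ at peak depth $10$ and $54\%$ at peak depth $40$. The first and last rows of the table raise these to $56\%$ and $86\%$.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\zeta$&$b$&$d$&$A_{\max}^2$&$(1-e^{-d/2})^2$\\\hline
0.80&0.90&2.53&0.69&0.51\\
0.90&0.43&4.26&0.85&0.78\\
0.97&0.14&7.36&0.96&0.95
\end{tabular}
\end{ruledtabular}
\caption{Propagation factor for the optimal twist and for the twist of Eq.~(\ref{kink}). The integrals were evaluated by hand and rounded. Without a twist $A^2\le4/e^2$ at every $d$.\label{opt}}
\end{table}

We now apply the twist to room temperature caesium. Suppose that the atoms forming the comb are in $|F=4,m_F=4\rangle$, quantised along a weak magnetic field perpendicular to the beam. On the D1 transition to $F'=3$ they cannot absorb light polarised along the field, because there is no sublevel with $m_{F'}=4$. They do absorb the orthogonal polarisation. A static field whose direction turns along the cell therefore realises Eq.~(\ref{twist}). The teeth can be carved by velocity-selective pumping between the hyperfine ground states \cite{Main2020,MainVSP}, with the unwanted atoms left in $F=3$.

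At $25\,^\circ\mathrm C$ the Doppler profile has standard deviation $\sigma=2\pi\times153\,\mathrm{MHz}$, and the excited state lifetime is $1/(2\Gamma)=34.8\,\mathrm{ns}$ \cite{Steck}. Only a few teeth fit under this profile, so the periodic form of Eq.~(\ref{s}) is inadequate for short pulses. However, Eq.~(\ref{H}) holds for any $s$. In the supplementary material we include the Doppler envelope and its dispersion. For Gaussian pulses of $2\,\mathrm{ns}$ duration (intensity full width at half maximum) and $d=10$, the isolated $F'=3$ line gives
\begin{equation}
\eta\ge0.843\,\eta_0.\label{Cs}
\end{equation}
In the same model an untwisted cell gives at most $0.555\,\eta_0$, whatever its depth. We estimate that the neighbouring $F'=4$ line lowers the twisted efficiency by about $1\%$ of its value.

Table~\ref{cs} applies these bounds to the two comb spacings of Ref.~\cite{Main2020}. Square teeth of width $20.9\,\mathrm{MHz}$ give $61\%$ for the $8\,\mathrm{ns}$ comb, which exceeds the usual limit even for a perfect comb with no decay. With the $45\,\mathrm{MHz}$ tooth width already achieved in that work, and no added background, the bound is $26\%$.

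\begin{table}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Teeth&$\tau$ [ns]&$\eta_0$&Untwisted&Twisted\\\hline
Square, $20.9\,$MHz&7.97&0.725&$\le41\%$&$\ge61\%$\\
Square, $20.9\,$MHz&11.95&0.575&$\le32\%$&$\ge48\%$\\
Gaussian, $45\,$MHz&7.97&0.318&$\le18\%$&$\ge26\%$\\
Gaussian, $45\,$MHz&11.95&0.090&$\le5.1\%$&$\ge7.5\%$
\end{tabular}
\end{ruledtabular}
\caption{Calculated bounds on the recall efficiency of $2\,\mathrm{ns}$ pulses on the isolated caesium D1 line $F=4\to F'=3$ at $25\,^\circ\mathrm C$, assuming ideal preparation.\label{cs}}
\end{table}

The scheme has costs. It needs much more optical depth than a cavity does. The first row of Table~\ref{cs} requires a peak depth of $60$, or roughly $60\,\mathrm{cm}$ of vapour at $25\,^\circ\mathrm C$. We have assumed, and not modelled, the preparation of narrow spin-polarised teeth in such a sample. The memory accepts one polarisation, so a single cell suits time-bin encoding. It also needs strong dichroism. If the comb absorbs $\beta$ times more along one axis than along the other, and $d$ denotes the difference of the two depths, Eq.~(\ref{H}) acquires a factor $e^{-sd/[2(\beta-1)]}$. The best depth is then $d=2\ln\beta$, where $A^2=(1-1/\beta)^2\beta^{-2/(\beta-1)}$. This is $66\%$ for $\beta=20$ and $89\%$ for $\beta=100$. Finally, the recall time is fixed in advance and radiative decay is unchanged. On-demand recall still requires control fields, as in Refs.~\cite{Afzelius2009,Wenniger2026}.

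Longer delays can be obtained by cascading. Because $H(1)=0$, a series of $n$ twisted cells with their polarisers emits nothing before $n\tau$ in the periodic limit, and then emits an echo of efficiency $\eta^n$. For Gaussian teeth of fixed width the dephasing factor is $|\rho_1|^{2n}$, whereas a single comb with the same delay has $|\rho_1|^{2n^2}$. For $45\,\mathrm{MHz}$ teeth and a delay of $16\,\mathrm{ns}$, two stages raise the limit set by dephasing and decay from $1.6\%$ to $10\%$.

In conclusion, twisting the absorbing axis of an AFC removes the $54\%$ limit on forward recall while keeping the memory passive, single-pass and multimode. We have found the exact optimum over feed-forward networks at every optical depth, and a transition in room temperature caesium on which a static magnetic field provides the twist.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

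\section*{Supplementary material}

\subsection*{OPTIMAL TWIST}

In this section a prime denotes $\partial_z$, except on $H$. For any network of the form (\ref{general}), let
\begin{equation}
E'=-(\tfrac12P+K)E,\qquad R'=(\tfrac12P+K^\dagger)R,
\end{equation}
where $E(0)$ is the input mode and $R(d)$ is the output mode. Then $R^\dagger E$ is constant, and equals $H(1)$ for unit modes. First-order perturbation theory in $s$ gives $-2H'(1)=\int_0^dR^\dagger PE\,\mathrm dz$. Hence, for any normalisation,
\begin{equation}
A=\frac{\left|\int_0^dR^\dagger PE\,\mathrm dz\right|}{|E(0)|\,|R(d)|},\qquad
(|E|^2)'\le-E^\dagger PE,\qquad (|R|^2)'\ge R^\dagger PR.\label{basic}
\end{equation}
Our bounds do not depend on $K$, so they also hold for lumped elements, which are limits of large $K$ over short distances. We construct a candidate twist and then use its fields to bound every other network.

\textit{Parameters.} Let $\langle\cdot\rangle$ denote the average over $w\in[0,1]$ with weight $1/D$. The first of Eqs.~(\ref{bd}) reads $b\langle w^2\rangle=(1-\zeta)/\zeta$. The derivative
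\begin{equation*}
\frac{\partial\ln D}{\partial\ln b}=\frac{b+b^2w^2}{1+2b+b^2w^2}
\end{equation*}
lies between $b/(1+2b)$ and $b/(1+b)$, which differ by less than $1/2$. Therefore $\partial\ln(b\langle w^2\rangle)/\partial\ln b>1/2$. Thus $b\langle w^2\rangle$ increases from $0$ to $\infty$, and there is a unique solution $b(\zeta)$, continuous in $\zeta$. Define
\begin{equation}
1-2\epsilon=\zeta(1+b)-b/\zeta,\qquad \mu=\epsilon(1-\epsilon),\qquad h=\frac{b}{2\mu\zeta}.
\end{equation}
We always have $\epsilon>0$, and $\epsilon<1$ if and only if $b(\zeta)<\zeta/(1-\zeta)$.

Put $\zeta=\sin\phi$. At $b=\zeta/(1-\zeta)$ the integrals are elementary:
\begin{equation*}
D=(1+\zeta)(1+w^2\tan^2\phi),\qquad
\langle w^2\rangle=\frac{\tan\phi-\phi}{\phi\tan^2\phi},\qquad
4\zeta\int_0^1\frac{\mathrm dw}{D}=\frac{4\zeta\phi}{(1+\zeta)\tan\phi}.
\end{equation*}
By the monotonicity in $b$, it follows that $\epsilon<1$ if and only if $(1+\sin\phi)\tan\phi/\phi>2$. The left side increases from $1$ to $\infty$, so this means $\phi>\phi_*$. As $\phi\downarrow\phi_*$, we have $\mu\to0$ and $d\to d_*$.

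As $\zeta\to1$, the value of $\langle w^2\rangle$ at $b=1$ is at least a constant divided by $\artanh\zeta$, which eventually exceeds $(1-\zeta)/\zeta$. Then $b(\zeta)<1$ and $d\ge4\artanh\zeta/(1+b)\to\infty$. Every $d>d_*$ therefore arises from some $\zeta\in(\sin\phi_*,1)$, with $0<\epsilon<1$.

\textit{The candidate.} For a twisted cell write $E=(a_1,a_2)$ and $R=(r_1,-r_2)$, so that
\begin{equation}
a_1'=-\tfrac12a_1+ka_2,\quad a_2'=-ka_1,\quad r_1'=\tfrac12r_1-kr_2,\quad r_2'=kr_1.\label{ar}
\end{equation}
Introduce
\begin{equation*}
m=a_1r_2+a_2r_1,\qquad j=a_2r_1-a_1r_2,\qquad Q=(1-\epsilon)a_1r_1+\epsilon a_2r_2.
\end{equation*}
These satisfy $m'=j/2$ and $(a_1r_1)'=(a_2r_2)'=Q'=kj$. We define the twist by $k=\mu m$, starting at $z=0$ from
\begin{equation*}
a_1=\sqrt\epsilon,\quad a_2=\sqrt{1-\epsilon},\quad
r_1=\frac{1+\epsilon h}{\sqrt\epsilon},\quad r_2=\frac{1-(1-\epsilon)h}{\sqrt{1-\epsilon}}.
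\end{equation*}
Initially $Q=1$, $m=\mu^{-1/2}$ and $j=\zeta(1+b)\mu^{-1/2}>0$. It follows that, for all $z$,
\begin{equation}
Q=\mu m^2=km,\qquad a_1r_1=Q+\epsilon h,\qquad a_2r_2=Q-(1-\epsilon)h.\label{cons}
\end{equation}

Set $p=1-1/Q$. Using $j^2=m^2-4a_1r_1a_2r_2$ in $Q'^2=k^2j^2$ gives
\begin{equation}
p'^2=(1-p)(g^2-p),\qquad g\equiv1-2\epsilon+\frac{2\mu h}{Q}=\zeta(1+b)-\frac{bp}{\zeta}.\label{p}
\end{equation}
The function $p$ is analytic and starts from zero with positive slope. It therefore rises to the first zero of the right side, which is the simple zero $p=\zeta^2$, and then returns to zero. Writing $p=\zeta^2(1-w^2)$ turns $g$ into the function $g(w)$ of the main text, and Eq.~(\ref{p}) into $w'=-D/(2\zeta)$. By the second of Eqs.~(\ref{bd}), $w$ runs from $1$ to $-1$ as $z$ runs from $0$ to $d$. Hence $p(d)=0$, and $Q\ge1$ throughout.

The solution is $w=-\zeta^{-1}\sqrt{1-\zeta^2}\,\sn(\Omega x,\kappa)/\cn(\Omega x,\kappa)$. Since $\mu=(1-\zeta^2)\kappa^2\Omega^2$, the twist rate $k=\sqrt{\mu/(1-p)}$ is Eq.~(\ref{cn}). Finally, the first of Eqs.~(\ref{bd}) gives
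\begin{equation}
\int_0^d\nu\,\mathrm dz=0,\qquad \nu\equiv\frac{\epsilon a_2r_2}{Q}=\frac{1-g}{2}.\label{nu}
\end{equation}

\textit{Upper bound.} From the candidate fields form the weights
\begin{equation}
X=\frac{(1-\epsilon)r_1^2-\epsilon r_2^2}{Q},\qquad
Y=\frac{(1-\epsilon)a_1^2-\epsilon a_2^2}{Q}.\label{XY}
\end{equation}
Differentiating with Eq.~(\ref{ar}) gives
\begin{align*}
Q^2X'&=(1-\epsilon)r_1^2Q-km\,[(1-\epsilon)r_1^2+\epsilon r_2^2],\\
Q^2Y'&=-(1-\epsilon)a_1^2Q+km\,[(1-\epsilon)a_1^2+\epsilon a_2^2].
\end{align*}
Because $km=Q$, these reduce to
\begin{equation}
X'=-\frac{\epsilon r_2^2}{Q},\quad X-X'=\frac{(1-\epsilon)r_1^2}{Q},\quad
Y'=\frac{\epsilon a_2^2}{Q},\quad Y+Y'=\frac{(1-\epsilon)a_1^2}{Q}.\label{dXY}
\end{equation}
Also $XY=(Q^2-\mu m^2)/Q^2=p$. Now $Y(0)=0$, $Y'(0)>0$ and $Y$ is non-decreasing, so $Y>0$ for $z>0$. Then $p(d)=0$ forces $X(d)=0$, and $X\ge0$ because $X$ is non-increasing.

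Let $E$, $R$ and $P$ now belong to an arbitrary network of the same depth, and put $\bar P=1-P$. Equations (\ref{basic}) and (\ref{dXY}) give
\begin{align}
\left(Y|R|^2-X|E|^2\right)'
&\ge(Y+Y')R^\dagger PR+(X-X')E^\dagger PE+Y'R^\dagger\bar PR-X'E^\dagger\bar PE\nonumber\\
&=\frac{1-\epsilon}{Q}\left|P^{1/2}(a_1R-r_1E)\right|^2+\frac{\epsilon}{Q}\left|\bar P^{1/2}(a_2R+r_2E)\right|^2\nonumber\\
&\quad+2\re R^\dagger PE-2\nu\re R^\dagger E.\label{squares}
\end{align}
We drop the two squares and integrate. The last term contributes nothing, by Eq.~(\ref{nu}) and the constancy of $R^\dagger E$. Thus
\begin{equation}
2\re\int_0^dR^\dagger PE\,\mathrm dz\le X(0)|E(0)|^2+Y(d)|R(d)|^2.\label{int}
\end{equation}
We may multiply $R$ by any complex constant. Optimising that constant yields $A\le\sqrt{X(0)Y(d)}$.

For the candidate, $K+K^\dagger=0$ and both squares vanish, so Eq.~(\ref{int}) is an equality. Its right side is at least $2\sqrt{X(0)Y(d)}\,|E(0)||R(d)|$. The candidate therefore attains the bound, with the polarisers set along $E(0)$ and $R(d)$, and $A_{\max}=\sqrt{X(0)Y(d)}$.

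The ordinary medium does not attain it. There $P=1$ and $R/E\propto e^z$, so the first square could vanish only if $r_1/a_1\propto e^z$. This contradicts $(r_1/a_1)'=r_1/a_1-Q/a_1^2$.

\textit{Value of the maximum.} Equation (\ref{dXY}) gives $(X-X')(Y+Y')=(1-\nu)^2$ and $-X'Y'=\nu^2$. Hence $XY'-X'Y=g-p$, while $XY'+X'Y=p'$. Equation (\ref{p}) gives $(g-p)^2-p'^2=p(g-1)^2$. Therefore $-X'/X$ on the first half of the cell, and $Y'/Y$ on the second half, both equal
\begin{equation*}
\frac{g-p-|p'|}{2p}=\frac{(g-1)^2}{2(g-p+|p'|)}.
\end{equation*}
We integrate outwards from the midpoint, where $XY=\zeta^2$. Substituting $g-p=\zeta[1-\zeta+(b+\zeta)w^2]$, $|p'|=\zeta|w|D$ and $|\mathrm dz|=2\zeta|\mathrm dw|/D$ gives Eq.~(\ref{Amax}).

\textit{Thin media.} Take any network of depth $d<d_*$, and let $d_1>d$ and $\lambda=d/d_1$. The matrices $P(\lambda z)$ and $\lambda K(\lambda z)+\frac12(1-\lambda)\bar P(\lambda z)$ define an admissible network of depth $d_1$. Its fields are $e^{-(1-\lambda)z/2}E(\lambda z)$ and $e^{-(1-\lambda)(d_1-z)/2}R(\lambda z)$. Equation (\ref{basic}) then shows that
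\begin{equation*}
\frac{A}{de^{-d/2}}\le\frac{A_{\max}(d_1)}{d_1e^{-d_1/2}}.
\end{equation*}
Choose $d_1=d(\zeta)$ and let $\phi\downarrow\phi_*$. The optimal twist rate satisfies $k\le\sqrt{\mu/(1-\zeta^2)}\to0$, so the optimal medium becomes untwisted and the right side tends to one. Thus $A_{\max}=de^{-d/2}$ for $d<d_*$, and at $d_*$ by continuity.

\textit{The hyperbolic-secant twist.} For the twist (\ref{kink}), Eq.~(\ref{ar}) is solved by $a_1=r_1=S$, $a_2=1-T$ and $r_2=1+T$. Here $Q=S^2=km$ for every $\epsilon$, so Eqs.~(\ref{dXY}) and (\ref{squares}) hold again, with $\nu=\epsilon$. Choosing $\epsilon=\xi/(1+\xi)$ gives
\begin{equation*}
X=\frac{1-\xi e^{x}}{1+\xi},\qquad Y=\frac{1-\xi e^{-x}}{1+\xi}.
\end{equation*}
These weights are non-negative, with $Y(0)=X(d)=0$ and $X(0)=Y(d)=1-\xi$. Integrating Eq.~(\ref{squares}) shows that every network obeys
\begin{equation}
A\le1-\xi+\frac{\xi d}{1+\xi}\,|H(1)|.\label{leak}
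\end{equation}
Equation (\ref{main}) is therefore optimal when $H(1)=0$.

Passivity makes $|H|\le1$ for $\re s\ge0$, so the Schwarz--Pick lemma gives $A\le1-|H(1)|^2$. Any network with $A\ge1-\xi$ thus has $|H(1)|\le\sqrt\xi$. Inserting this in Eq.~(\ref{leak}) proves Eq.~(\ref{gap}).

\subsection*{TWO UNIFORM CELLS}

Let each cell have mean depth $\ell$, and let their axes differ by an angle $\chi$. In the local frames we launch $(\cos\alpha,\sin\alpha)$ and collect $(\cos\alpha,-\sin\alpha)$. Multiplying the three Jones matrices gives
\begin{equation*}
H=e^{-s\ell}\cos\chi\cos^2\alpha+e^{-s\ell/2}\sin\chi\sin2\alpha-\cos\chi\sin^2\alpha.
\end{equation*}
For $\ell\ge\ln2$, choose $\cos^2\alpha=1/[2(1-e^{-\ell})]$ and $\cos^2\chi=1/(e^\ell-1)$. Then $A^2=\ell^2/(e^\ell-1)$. At $\ell=1.6$ this is $0.648$, with $\alpha\approx38^\circ$ and $\chi\approx60^\circ$.

\subsection*{EFFICIENCY IN CAESIUM}

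\textit{Doppler envelope.} We take $\rho(\delta)=G(\delta)\sum_n\rho_ne^{in(\delta\tau+\theta)}$, where $G(\delta)=e^{-\delta^2/2\sigma^2}$ and $\theta$ is the offset of the comb. The depth $d$ now refers to the line centre. The integral in Eq.~(\ref{s}) becomes
\begin{equation}
s=\sum_n\rho_ne^{in\theta}s_n,\qquad
s_n(\omega)=\sqrt{\frac2\pi}\,\sigma\int_0^\infty e^{(i\omega-\Gamma)t-\sigma^2(t-n\tau)^2/2}\,\mathrm dt.\label{sn}
\end{equation}
For $\tau\ge7.97\,\mathrm{ns}$ we have $e^{-\sigma^2\tau^2/2}<10^{-12}$. To this accuracy we drop the terms with $n<0$ and extend the integral for $s_1$ to all $t$, which gives $|s_1|=2G(\omega)\,e^{-\Gamma\tau+\Gamma^2/2\sigma^2}$. The $n$th echo is the part of the output proportional to $e^{in\theta}$, so the first has transfer function $\rho_1s_1H'(s_0)$. Its energy is
\begin{equation}
\eta=\eta_0\,e^{\Gamma^2/\sigma^2}\left\langle4G^2|H'(s_0)|^2\right\rangle
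\ge\eta_0\left\langle2G|H'(s_0)|\right\rangle^2.\label{etaD}
\end{equation}
In this section $\langle\cdot\rangle$ is the average over the pulse spectrum, a resonant Gaussian of variance $q\sigma^2$. For $2\,\mathrm{ns}$ pulses, $q=0.3769$.

We need two properties of $s_0$. First, $|s_0|\le1$. Second, $\re s_0$ is the convolution of $G$ with a normalised Lorentzian $L$, so
\begin{equation}
\re s_0(\omega)=G(\omega)\int L(u)G(u)\cosh(\omega u/\sigma^2)\,\mathrm du\ge vG(\omega),\qquad
v\equiv s_0(0)\ge1-\sqrt{\frac2\pi}\frac\Gamma\sigma>0.988.\label{voigt}
\end{equation}
It follows that $Ge^{-d\re s_0/2}\le2/(evd)$. For an untwisted cell, $2|H'|=de^{-d\re s_0/2}$, and Eq.~(\ref{etaD}) gives
\begin{equation*}
\eta\le\frac{4e^{\Gamma^2/\sigma^2}}{e^2v^2}\,\eta_0<0.555\,\eta_0.
\end{equation*}

For the twisted cell, differentiating Eq.~(\ref{H}) gives
\begin{equation*}
H'(s)=\frac{2\left\{1-\xi e^{-sd/2}\left[1+d(1-s^2)/4\right]\right\}}{(1+\xi)(1+s)^2}.
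\end{equation*}
Since $|1-s_0^2|\le2$ and $|1+s_0|\ge1$,
\begin{equation}
(1+\xi)\,2G|H'(s_0)|\ge\frac{4G}{|1+s_0|^2}-\frac{8\xi(1+d/2)}{evd}.\label{point}
\end{equation}
The Cauchy--Schwarz inequality gives $\langle G/|1+s_0|^2\rangle\ge\langle\sqrt G\rangle^2/\langle|1+s_0|^2\rangle$, where $\langle\sqrt G\rangle^2=1/(1+q/2)$. After averaging Eq.~(\ref{sn}) over $\omega$, the time integrals for $\langle\re s_0\rangle$ and $\langle|s_0|^2\rangle$ have positive integrands, so setting $\Gamma=0$ can only increase them. Hence
\begin{align*}
\langle\re s_0\rangle&\le\sqrt{\frac2\pi}\int_0^\infty e^{-(1+q)y^2/2}\,\mathrm dy=\frac1{\sqrt{1+q}},\\
\langle|s_0|^2\rangle&\le\frac2\pi\int_0^\infty\!\!\int_0^\infty e^{-[y_1^2+y_2^2+q(y_1-y_2)^2]/2}\,\mathrm dy_1\mathrm dy_2
=\frac{1+\frac2\pi\arcsin\frac q{1+q}}{\sqrt{1+2q}}.
\end{align*}
These give $\langle|1+s_0|^2\rangle\le3.593$ and $\langle4G/|1+s_0|^2\rangle\ge0.9367$. At $d=10$ the last term of Eq.~(\ref{point}) is below $0.0121$ in magnitude, and $1+\xi<1.0068$. Equation (\ref{etaD}) then gives $\eta/\eta_0\ge(0.9246/1.0068)^2>0.843$, which is Eq.~(\ref{Cs}).

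At the line centre, the dispersion of the envelope advances the echo by about $\sqrt{2/\pi}/\sigma\approx0.8\,\mathrm{ns}$, as it does for an untwisted cell with $d=2$. For the Gaussian teeth of Table~\ref{cs} we use $|\rho_1|^2=\exp[-\pi^2/(2\mathcal F^2\ln2)]$.

\textit{Level structure.} The state $|4,4\rangle$ is the product $|m_J=\frac12,m_I=\frac72\rangle$. Light polarised along the magnetic field drives it only to $|F'=4,m_{F'}=4\rangle$. The orthogonal linear polarisation drives it, with the same total strength, to $|m_{J'}=-\frac12,m_I=\frac72\rangle$. This state has weight $7/8$ in $F'=3$ and $1/8$ in $F'=4$.

With the D1 oscillator strength $0.345$ and a density of $4.8\times10^{10}\,\mathrm{cm^{-3}}$ at $25\,^\circ\mathrm C$ \cite{Steck}, the $F'=3$ line of fully polarised vapour has a peak absorption coefficient of about $1\,\mathrm{cm^{-1}}$. In a $60\,\mathrm{cm}$ cell a thermal atom sees the field turn at about $10^3\,\mathrm{rad\,s^{-1}}$. This is far below the Larmor frequency of $2\pi\times350\,\mathrm{kHz}$ at $1\,\mathrm G$, so the spins follow the local field.

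The $F'=4$ line lies $1168\,\mathrm{MHz}$, or $7.65\sigma$, from the signal. Let $\tilde s$ be the response (\ref{sn}) shifted by this amount. The weights above give the total response matrix $(s-\tilde s)P+\frac87\tilde s$, where $P$ projects onto the absorbing axis. The transmission therefore becomes $e^{-4\tilde sd/7}H(s-\tilde s)$. Across the signal band $\tilde s$ has negligible comb structure, and $\tilde s\approx2\times10^{-4}-0.1i$. This adds about $0.02$ to $\langle|1+s_0|^2\rangle$ and an absorption of about $0.3\%$. Together they give the $1\%$ relative correction quoted in the main text, which is an estimate and is not included in Table~\ref{cs}.

\end{document}
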